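\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Characterization of\\ Eventually Non-negative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michelen and Sahasrabudhe determined the real polynomials $f$ such that $f^m$ has no
negative coefficient once $m$ is large. We give a short, self-contained proof of their
theorem. The main difficulty, which lies in the first and last $\delta m$ coefficients
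of $f^m$, is resolved by a single induction on a recurrence of Euler.
\end{abstract}

\section{Introduction}

This note concerns the following question about powers of a real polynomial.
\begin{center}
When do the negative coefficients of $f^m$ disappear for good as $m$ grows?
\end{center}
If they do, then $f$ is called \emph{eventually non-negative}. These polynomials were
characterized by Michelen and Sahasrabudhe \cite{MS}, and our purpose is to give a much
simpler proof of their theorem.

Removing negative coefficients by multiplication is an old theme, studied by Poincar\'e
\cite{poincare}, P\'olya \cite{polya} and Handelman \cite{handelman}. For powers of a
single polynomial, the triangle inequality suggests a condition: $f$ is
\emph{strongly positive} if
\[ |f(z)| < f(|z|) \qquad \text{for all } z \in \C \setminus \R_{\geq 0}. \]
De Angelis used this condition to settle the version of the question in which the
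coefficients must be strictly positive.

\begin{theorem}[\cite{DA03}]\label{thm:DA}
Let $f = a_0 + \cdots + a_d z^d \in \R[z]$, with $d \geq 1$ and $a_0,a_d>0$. All $dm+1$
coefficients of $f^m$ are positive for all large $m$ if and only if $f$ is strongly
positive and $a_1,a_{d-1}>0$.
\end{theorem}

Bergweiler, Eremenko and Sokal \cite{BES} gave another proof of Theorem~\ref{thm:DA},
and Tan and To \cite{TT} extended it to several variables. When zero coefficients are
allowed, the condition $a_1,a_{d-1}>0$ is too strong, but it cannot just be dropped. As
noted in \cite{BES}, the polynomial $1+z^3+z^4-\varepsilon z^5+z^6+z^7+z^{10}$ is
strongly positive for small $\varepsilon>0$, while $z^5$ has coefficient
$-m\varepsilon$ in its $m$th power. The right replacement was found in \cite{MS}.

\begin{definition}
Let $f = a_0+\cdots+a_dz^d \in \R[z]$ with $a_0,a_d>0$, and put
$P(f) := \{ j \geq 1 : a_j>0\}$. Then $f$ has the \emph{one-sided positive covering
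property} if every $j$ with $a_j<0$ is a sum of elements of $P(f)$, repetitions allowed.
It has the \emph{positive covering property} if this holds both for $f$ and for its
reverse $z^df(1/z)$.
\end{definition}

The definition in \cite{MS} uses the $d$-fold sumset of $P(f)\cup\{0\}$. This is
equivalent, because a sum of positive integers equal to $j \leq d$ has at most $d$
terms. We can now state the characterization.

\begin{theorem}[\cite{MS}]\label{thm:main}
A non-constant $f \in \R[z]$ is eventually non-negative if and only if
$f = z^k g(z^{\ell})$ for some integers $k,\ell \geq 0$ and some strongly positive
$g \in \R[z]$ with the positive covering property.
\end{theorem}

The value $\ell=0$ is needed only when $f$ is a monomial.

The proof of sufficiency in \cite{MS}, which is the only earlier one we know of, treats
the coefficient of $z^n$ in $g^m$ in three ranges. For $n \leq m^{1-\varepsilon}$ it
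compares terms of the multinomial expansion by means of a map on integer partitions, and
then improves the resulting range by a bootstrap. From there up to $n=\delta m$ it uses
the saddle-point method on circles of small radius, which requires a quantitative form
of strong positivity near the origin. For the central range it quotes an asymptotic
expansion of De Angelis \cite{DA03}.

Our proof has two steps. In Section~\ref{sec:ends} we replace the first two of these
arguments by one induction on $n$, which uses no analysis and works for every
$m \geq 1$. This is the new part of the note. It keeps from \cite{MS} the idea of paying
for a negative term by splitting its exponent into elements of $P(g)$, but applies it to
a linear recurrence with $\deg g$ terms instead of to the multinomial expansion. In
Section~\ref{sec:middle} we treat the central range by the classical argument for the
local limit theorem, which is brief since only the sign of the coefficient is wanted.
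No result from the literature cited here is assumed.

\section{Handling $n \in [0,\delta m]$}\label{sec:ends}

Write $[z^n]F$ for the coefficient of $z^n$ in $F$. This section is devoted to the
following lemma, in which strong positivity plays no role.

\begin{lemma}\label{lem:ends}
Let $f = a_0+\cdots+a_dz^d$, with $d \geq 1$ and $a_0,a_d>0$, have the one-sided
positive covering property. Then there is a $\delta>0$ such that $[z^n]f^m \geq 0$ for
all $m \geq 1$ and all $n \in [0,\delta m]$.
\end{lemma}

We use a recurrence that goes back to Euler and is often named after J.\,C.\,P.~Miller;
see \cite[Section 4.7]{knuth} and \cite{zeilberger}.

\begin{observation}
Let $f = 1+a_1z+\cdots+a_dz^d$ and $c_n := [z^n]f^m$, so that $c_0=1$ and $c_n=0$ for
$n<0$. Then
\begin{equation}\label{eq:euler}
n c_n = \sum_{j=1}^d \big((m+1)j-n\big)\, a_j c_{n-j}.
\end{equation}
\end{observation}

\begin{proof}
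The coefficient of $z^n$ in the identity $f\cdot z(f^m)' = m\,zf'\cdot f^m$ gives
$nc_n+\sum_{j=1}^d (n-j)a_jc_{n-j} = m\sum_{j=1}^d ja_jc_{n-j}$.
\end{proof}

To see how \eqref{eq:euler} helps, take $f = 1+z-Bz^2+z^3$ with $B$ large, so that
\[ nc_n = (m+1-n)c_{n-1} - B(2m+2-n)c_{n-2} + (3m+3-n)c_{n-3}. \]
Suppose that $n/m$ is small, that the earlier coefficients are non-negative, and that
$c_{n-1}$ is a large multiple of $c_{n-2}$. Then the negative term cancels at most half
of the first term, so $c_n/c_{n-1}$ is at least of order $m/n$, which is again large.
Thus rapid growth propagates from one coefficient to the next. In general we ask for
rapid growth along each step in $P(f)$.

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
Dividing by $a_0$, we may assume that $a_0=1$. Let $P := P(f)$, which contains $d$, and
set
\[ a := \min_{p\in P} a_p, \qquad A := \sum_{j=1}^d |a_j|, \qquad
   K := \frac{8dA}{a} > 1, \qquad \delta := \min\Big\{\frac12,\frac{a}{4K}\Big\}. \]
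Fix $m \geq 1$ and let $c_n := [z^n]f^m$. We prove by induction that every integer
$n \leq \delta m$ satisfies
\begin{equation}\label{eq:growth}
c_n \geq K c_{n-p} \geq 0 \qquad \text{for all } p \in P.
\end{equation}
This is clear for $n \leq 0$. Let $1 \leq n \leq \delta m$, assume \eqref{eq:growth} for
all smaller indices, and put $M := \max_{p\in P} c_{n-p} \geq 0$.

If $a_j<0$, then $j = p_1+\cdots+p_t$ with $p_1,\dots,p_t\in P$, and $t \geq 2$ since
$j \notin P$. Applying \eqref{eq:growth} $t-1$ times gives
\[ M \geq c_{n-p_1} \geq Kc_{n-p_1-p_2} \geq \cdots \geq K^{t-1}c_{n-j} \geq Kc_{n-j}. \]
As $n \leq m/2$, each weight $(m+1)j-n$ in \eqref{eq:euler} lies in $[m/2,2dm]$. So the
terms with $a_j<0$ contribute at least $-2dmAM/K$ in total. The other terms are
non-negative, and the one at which $M$ is attained is at least $maM/2$. Hence
\[ nc_n \;\geq\; \frac{maM}{2} - \frac{2dmAM}{K} \;=\; \frac{maM}{4} \;\geq\; nKM. \]
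Thus $c_n \geq KM$, which is \eqref{eq:growth}.
\end{proof}

\section{Handling $n \in [\delta m,(d-\delta)m]$ and the proof of
Theorem~\ref{thm:main}}\label{sec:middle}

The remaining coefficients are controlled by strong positivity. The next lemma is due to
De Angelis, who obtained a full asymptotic expansion \cite[Theorem 4.1]{DA03}. We prove
it directly, using the same saddle point as \cite{DA03,BES}.

\begin{lemma}\label{lem:middle}
Let $f = a_0+\cdots+a_dz^d$ be strongly positive, with $a_0,a_d>0$, and let $\delta>0$.
If $m$ is large enough, then $[z^n]f^m>0$ for all $n \in [\delta m,(d-\delta)m]$.
\end{lemma}

For $r>0$ we have $f(r)>|f(-r)|\geq 0$, so we may define
\[ \mu(r) := \frac{rf'(r)}{f(r)}, \qquad
   \Phi_r(w) := e^{-\mu(r)w}\,\frac{f(re^w)}{f(r)}, \qquad
   v(r) := \tfrac12\Phi_r''(0). \]
The function $\Phi_r$ is entire and real on $\R$, with $\Phi_r(0)=1$ and
$\Phi_r'(0)=0$. Strong positivity says that
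\begin{equation}\label{eq:ridge}
|\Phi_r(w)| \leq \Phi_r(\Re w), \qquad
\text{with strict inequality if } \Im w \notin 2\pi\Z.
\end{equation}
We first check that the saddle point is non-degenerate. This fact is known
\cite[Theorem 6.11]{DA94}, and the argument is a standard one for functions satisfying
\eqref{eq:ridge}, the ridge functions of \cite{LO}.

\begin{claim}\label{claim:v}
$v(r)>0$ for all $r>0$.
\end{claim}

\begin{proof}
Since $|\Phi_r(i\pi)|<1$, the function $\Phi_r$ is not constant. So
$\Phi_r(w) = 1+bw^s+O(|w|^{s+1})$ near $0$, for some $s \geq 2$ and real $b \neq 0$. Let
$\zeta$ be any of the $s$ solutions of $b\zeta^s=|b|$; note that $|\zeta|=1$. Putting
$w=t\zeta$ in \eqref{eq:ridge} and letting $t \downarrow 0$ gives
$|b| \leq b(\Re\zeta)^s$, which forces $\zeta=\pm1$. Hence $s=2$, and
$v(r) = b = b\zeta^2 = |b| > 0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
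The function $\mu$ is continuous, and tends to $0$ as $r\to0$ and to $d$ as
$r\to\infty$. So it takes every value in $[\delta,d-\delta]$ on some compact interval
$J\subset(0,\infty)$. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
\Phi_r(i\theta) = 1-v(r)\theta^2+O(|\theta|^3)
\end{equation}
uniformly for $(r,\theta)\in J\times[-\pi,\pi]$. Therefore
$(1-|\Phi_r(i\theta)|)/\theta^2$, given the value $v(r)$ at $\theta=0$, is continuous on
this rectangle. It is positive by \eqref{eq:ridge} and Claim~\ref{claim:v}, so it has a
minimum $\gamma>0$. Thus, on the whole rectangle,
\begin{equation}\label{eq:gauss}
|\Phi_r(i\theta)| \leq 1-\gamma\theta^2 \leq e^{-\gamma\theta^2}.
\end{equation}

If the lemma fails, there is a sequence of pairs $(m,n)$ with $m\to\infty$,
$n/m\in[\delta,d-\delta]$ and $[z^n]f^m\leq0$. For each pair choose $r\in J$ with
$\mu(r)=n/m$, and pass to a subsequence along which $r\to r_0\in J$. Since
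$\Phi_r(i\theta)^m = e^{-in\theta}f(re^{i\theta})^m/f(r)^m$, Cauchy's formula and the
substitution $\theta=t/\sqrt m$ give
\[ \frac{2\pi\sqrt m\; r^n}{f(r)^m}\,[z^n]f^m
   = \int_{-\pi\sqrt m}^{\pi\sqrt m} \Phi_r\big(it/\sqrt m\big)^m\,dt. \]
The integrand tends pointwise to $e^{-v(r_0)t^2}$ by \eqref{eq:taylor}, and its modulus
is at most $e^{-\gamma t^2}$ by \eqref{eq:gauss}. By dominated convergence the
right-hand side tends to $\sqrt{\pi/v(r_0)}>0$. But the left-hand side is never
positive, a contradiction.
\end{proof}

Before assembling the proof, we verify that the conditions of Theorem~\ref{thm:main} are
necessary. Here we follow the outline of \cite{MS}.

\begin{lemma}\label{lem:necessary}
If $f\in\R[z]$ is non-constant and eventually non-negative, then $f=z^kg(z^\ell)$ with
$k,\ell\geq0$, where $g$ is strongly positive and has the positive covering property.
\end{lemma}

\begin{proof}
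If $f=az^k$, then $a>0$ and we take $\ell=0$ and $g=a(1+z)/2$. Otherwise write
$f=z^kg(z^\ell)$, where $\ell \geq 1$, $g=b_0+\cdots+b_dz^d$, $b_0b_d\neq0$ and
$\gcd\{j : b_j\neq0\}=1$. As $f^m$ and $g^m$ have the same non-zero coefficients, we can
fix an odd $m$ such that $g^m=\sum_n c_nz^n$ has all $c_n\geq0$. Since $m$ is odd,
$b_0$, $b_d$ and $g(r)$ for $r>0$ are all positive.

For $r>0$ and $|\zeta|=1$, the triangle inequality gives
$|g(r\zeta)|^m\leq g(r)^m$. Suppose that equality holds. As $c_0>0$, we have $\zeta^n=1$
whenever $c_n\neq0$, so $g(\zeta z)^m=g(z)^m$ identically. Near $z=0$ the ratio
$g(\zeta z)/g(z)$ is then a continuous function with values in the $m$th roots of unity,
and it equals $1$ at $0$. So $g(\zeta z)=g(z)$ identically. Hence $\zeta^j=1$ whenever
$b_j\neq0$, and $\zeta=1$. This shows that $g$ is strongly positive.

Now suppose that some $j$ with $b_j<0$ is not a sum of elements of $P(g)$, and take the
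least such $j$. Each $i$ with $1\leq i<j$ and $b_i\neq0$ is a sum of elements of $P(g)$,
so $j$ is not a sum of such indices $i$. Therefore $c_j=mb_0^{m-1}b_j<0$, a
contradiction. The same argument applies to the reverse of $g$, whose $m$th power is the
reverse of $g^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:necessary}. Conversely, let $f=z^kg(z^\ell)$ be as in the
theorem. If $g^m$ has non-negative coefficients then so does $f^m$, so it suffices to
treat $g$. Its degree $d$ is at least $1$, since no constant is strongly positive.
Lemma~\ref{lem:ends}, applied to $g$ and to its reverse, gives a $\delta>0$ such that
$[z^n]g^m\geq0$ for all $m \geq 1$ and all $n\in[0,\delta m]\cup[(d-\delta)m,dm]$. For
large $m$, the remaining coefficients are positive by Lemma~\ref{lem:middle}.
\end{proof}

The same argument proves the ``if'' direction of Theorem~\ref{thm:DA}. Indeed, when
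$a_1,a_{d-1}>0$ the covering property is automatic, and \eqref{eq:growth} with $p=1$
shows that the coefficients in the two outer ranges are strictly positive.

\end{document}
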